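\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{para}[lem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Rlim}{\mathbf{R}\!\lim}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\depth}{\operatorname{depth}}
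\newcommand{\pd}{\operatorname{pd}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\C}{\operatorname{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Which Ext modules detect completeness?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fa$ be an ideal in the Jacobson radical of a commutative noetherian ring $R$, and let $M$ be a finitely generated $R$-module that is not $\fa$-adically complete. Frankild and Sather-Wagstaff showed that $\ext^i_R(\Rh,M)\neq 0$ for some $i$ between $1$ and $\dim M$. We replace the dimension by a bound defined by a depth and by the cardinality of $R$. When $R$ is local and essentially of finite type over a field, we prove that this bound is attained for every $\fa$ and every such $M$. For the completion of such a ring at its maximal ideal, we find all degrees in which $\ext^i_R(\Rh,M)$ is nonzero.
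\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative noetherian ring, $\fa$ an ideal in its Jacobson radical, and $\Rh$ the $\fa$-adic completion. Following work of Jensen~\cite{Je} and of Buchweitz and Flenner~\cite{BF}, Frankild and Sather-Wagstaff~\cite[Theorem A]{FS} proved that a finitely generated $R$-module $M$ is $\fa$-adically complete if and only if $\ext^i_R(\Rh,M)=0$ for $i=1,\ldots,\dim M$. Over local rings, later papers weakened the condition on these Ext modules: it is enough that they be finitely generated~\cite{FSW}, or that they satisfy Nakayama's lemma~\cite{AS}. Those papers also treat other flat local homomorphisms, but they keep the range of degrees. Schenzel's criterion~\cite{Sc} needs only $\ext^1$, but it tests against localizations $R_x$ in place of $\Rh$.

Here we ask which degrees are really needed. Two invariants enter the answer. Let $\C_M$ be the largest complete submodule of $M$. Let $t(R)$ be the least integer $t\geq 0$ with $|R|\leq\aleph_t$, or $\infty$ if there is none. Set
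$$e(M)=\min\{\depth_{\fa}(M/\C_M),\ t(R)+1\}.$$
Our first result, proved in~\ref{proofA}, shortens the range of degrees.

\begin{intthm}\label{thmA}
For a finitely generated $R$-module $M$, the following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $M$ is $\fa$-adically complete.
\item $\ext^i_R(\Rh,M)=0$ for all $i\geq 1$.
\item $\ext^i_R(\Rh,M)=0$ for all integers $i$ with $1\leq i\leq e(M)$.
\end{enumerate}
If $M$ is not complete, then $1\leq e(M)\leq\dim M$, and $e(M)$ is at most the number of generators of any ideal with the same radical as $\fa$.
\end{intthm}

For instance, $\ext^1$ suffices when $\fa$ is principal. The proof of Theorem~\ref{thmA} is short. Most of the paper goes into showing that the bound is optimal, and that it is attained by every noncomplete module over the local rings of algebraic geometry. The next two results are proved in~\ref{proofB} and~\ref{proofC}.

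\begin{intthm}\label{thmB}
Assume that $R$ is local and essentially of finite type over a field. If $M$ is finitely generated and not $\fa$-adically complete, then $\C_M=\Gamma_{\fa}(M)$, and $e(M)$ is the least $i\geq 1$ such that $\ext^i_R(\Rh,M)\neq 0$.
\end{intthm}

\begin{intthm}\label{thmC}
Assume that $(R,\m)$ is local and essentially of finite type over a field, and that $\fa=\m$. For every finitely generated $R$-module $M$ one has
$$\{\,i\mid \ext^i_R(\Rh,M)\neq 0\,\}=\{\,\min\{j,\,t(R)+1\}\mid \HH^j_{\m}(M)\neq 0\,\}.$$
\end{intthm}

Thus, if $R=k[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$ and $|k|=\aleph_t$, then $\ext^i_R(\Rh,R)$ is nonzero in the single degree $\min\{d,t+1\}$. In particular, $\ext^1$ alone does not detect completeness, even over $\mathbb{C}[x,y]_{(x,y)}$. Theorem~\ref{thmC} also gives $\pd_R\Rh=\min\{\dim R,t(R)+1\}$ for all the rings it covers. Asgharzadeh and Mahdavi~\cite{AM} ask for this projective dimension, give examples in which it is $2$ or $3$, and compute some modules $\ext^i_R(\Rh,R)$.

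The closest earlier work on the vanishing side concerns the fraction field $Q$ of a polynomial ring. Gruson~\cite[Proposition 3.2]{Gr} proved that $\ext^1_R(Q,R)=0$ for $R=k[x,y]_{(x,y)}$ with $k$ uncountable. Thorup~\cite{Th} extended this to more variables and recorded a conjecture of Gruson about all degrees; Nakamura~\cite{Na} obtained further cases. We need a result of this kind in all degrees, and Gruson's conjecture for polynomial rings follows from it; see Corollary~\ref{gruson}. Inductions that gain one degree for each $\aleph_n$ go back to Osofsky~\cite{Os} and Mitchell~\cite{Mi}.

Section~\ref{sec1} contains the elementary preliminaries. Section~\ref{sec2} proves a vanishing theorem by means of generic hyperplane sections, and Section~\ref{sec3} transfers it to $\Rh$ through \'etale neighborhoods. The three theorems are proved in Section~\ref{sec4}.

\section{Conductors, depth, and cardinality}\label{sec1}

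\noindent\emph{We keep the notation $R$, $\fa$, $\Rh$ of the introduction. ``Complete'' always refers to the $\fa$-adic topology.}

\medskip

Complexes are indexed cohomologically, and $\inf N=\inf\{i\mid \HH^i(N)\neq 0\}$. A complex is \emph{finite} if its total cohomology is finitely generated. For an ideal $\fb$ we set $\depth_{\fb}N=\inf\rhom_R(R/\fb,N)$. If $N$ is finite, this equals both $\inf\RG_{\fb}(N)$ and $\inf\{\depth N_{\fp}\mid\fp\supseteq\fb\}$; see~\cite{FI}.

\begin{para}\label{facts}
We use the following known facts.
\begin{enumerate}[\rm(a)]
\item\label{fa}
A finitely generated module $M$ has a largest complete submodule $\C_M$, its analytic conductor, and evaluation at $1$ gives $\Hom_R(\Rh,M)\cong\C_M$. If $M$ is complete, then $\ext^i_R(\Rh,M)=0$ for $i\geq 1$. See~\cite{FS}.
\item\label{fb}
A finitely generated module $M$ is complete if and only if $(\Rh/R)\otimes_RM=0$. As $\Rh/R$ is flat, completeness of finitely generated modules passes to submodules, quotients, and extensions.
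\item\label{fc}
Every flat $R$-module has projective dimension at most $t(R)+1$; see~\cite{GJ}.
\item\label{fd}
If $N$ is a complex over a ring $A$ with $\inf N\geq n$, and $L$ is an $A$-module, then $\inf\rhom_A(L,N)\geq n$ and $\ext^n_A(L,N)\cong\Hom_A(L,\HH^n(N))$. If $B$ is an $A$-algebra and $L$ is a $B$-module, then $\rhom_A(L,N)\simeq\rhom_B(L,\rhom_A(B,N))$, and so
$$\inf\rhom_A(L,N)\geq\inf\rhom_A(B,N).$$
\item\label{fe}
Let $A$ be the semilocalization of a finitely generated algebra over a field at finitely many maximal ideals. It has a dualizing complex $D_A$ whose depth at each prime $\fq$ is $-\dim A/\fq$. For a finite complex $N$ set $\omega^j(N)=\HH^{-j}(\rhom_A(N,D_A))$. By biduality, $N$ is a finite iterated extension of the complexes $\rhom_A(\omega^j(N),D_A)[-j]$. By local duality, $\omega^j(N)_{\fq}\neq 0$ implies $j\geq\depth N_{\fq}+\dim A/\fq$. If $(A,\m)$ is local, then $\omega^j(N)\neq0$ if and only if $\HH^j_{\m}(N)\neq 0$. See~\cite{Ha}.
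\end{enumerate}
\end{para}

\begin{prop}\label{upper}
Let $M$ be a finitely generated $R$-module and set $\overline M=M/\C_M$. Then $\Hom_R(\Rh,\overline M)=0$, and $\ext^i_R(\Rh,M)\cong\ext^i_R(\Rh,\overline M)$ for $i\geq 1$. If $\fb$ is an ideal such that $R/\fb$ is complete, then
$$\inf\rhom_R(\Rh,\overline M)\leq\depth_{\fb}\overline M.$$
\end{prop}

\begin{proof}
By~\ref{facts}\eqref{fb}, the module $\overline M$ has no nonzero complete submodule. The first two assertions now follow from~\ref{facts}\eqref{fa}. For the third, apply~\ref{facts}\eqref{fd} to the $\Rh$-module $L=R/\fb$.
\end{proof}

\begin{lem}\label{roots}
Let $K$ be a finitely generated extension of a field $k$, let $a\in K$ be transcendental over $k$, and let $\ell$ be a prime number invertible in $k$.
\begin{enumerate}[\quad\rm(a)]
\item There are only finitely many $b\in k$ such that $1+ba$ is an $\ell$th power in $K$.
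\item For large $n$, the element $1+a$ is not an $\ell^n$th power in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The roots in question lie in the separable algebraic closure $K'$ of $k(a)$ in $K$, which is finite over $k(a)$. If $b\neq 0$ and $1+ba$ is an $\ell$th power in $K'$, then the place of $k(a)$ defined by $1+ba$ ramifies in $K'$. Only finitely many places ramify, which proves (a). An $\ell^n$th root of $1+a$ has degree $\ell^n$ over $k(a)$, which proves (b).
\end{proof}

\begin{cor}\label{torsion}
If $R$ is local and essentially of finite type over a field $k$, then $\C_M=\Gamma_{\fa}(M)$ for every finitely generated $R$-module $M$.
\end{cor}

\begin{proof}
The module $\Gamma_{\fa}(M)$ is complete. Conversely, let $\fp$ be an associated prime of $\C_M$, so that $R/\fp$ is complete. Suppose that $a\in\fa\smallsetminus\fp$. The image of $a$ in the domain $R/\fp$ is a nonzero nonunit, hence transcendental over $k$. By Hensel's lemma, $1+a$ is an $\ell^n$th power in $R/\fp$ for all $n$. This contradicts Lemma~\ref{roots}(b), so $\fa\subseteq\fp$.
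\end{proof}

\section{Generic hyperplane sections}\label{sec2}

The goal of this section is Proposition~\ref{semilocal}, a vanishing result for modules over semilocal rings. We prove it by induction, and the induction requires a larger class of geometric objects.

Schemes are separated and of finite type over a field. A \emph{coherent complex} is a bounded complex $\cF$ of coherent sheaves with $\cF^i=0$ for $i<0$. Its termwise pullbacks are also denoted $\cF$, and $\delta(x)$ denotes the depth of the stalk $\cF_x$ over $\cO_x$. A subset of a scheme is \emph{pro-open} if it is closed under generization.

\begin{para}\label{cohom}
For a pro-open set $W\subseteq X$, let $\RG(W,\cF)$ be the colimit, over the open sets $U\supseteq W$, of the sections over $U$ of the total Godement resolution of $\cF$. This is a complex of $\Gamma(X,\cO_X)$-modules in nonnegative degrees, functorial in the pair $(X,W)$. It has the following properties.
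\begin{enumerate}[\rm(a)]
\item\label{ca}
The colimit may be taken over any downward directed family of open sets with intersection $W$. Indeed, a closed set disjoint from $W$ has finitely many generic points, and some member of the family omits all of them.
\item\label{cb}
Let $\cJ$ be a minimal injective resolution of $\cF$ by quasi-coherent sheaves. Then $\Gamma(X,\cJ^i)$ is a direct sum of injective hulls $I(x)$ of residue fields of points $x$, and $I(x)$ occurs only if $i\geq\delta(x)$. The complex $\RG(W,\cF)$ is quasi-isomorphic to the quotient of $\Gamma(X,\cJ)$ that retains the summands with $x\in W$.
\item\label{cc}
Let $\pi\colon Y\to X$ be smooth and $V\subseteq Y$ pro-open. Let $Y^m$ be the $m$-fold fiber product over $X$, and let $V^m\subseteq Y^m$ consist of the points whose $m$ projections all lie in $V$. Then $\pi(V)$ is pro-open, and $\RG(\pi(V),\cF)$ is quasi-isomorphic to the total complex of the cosimplicial complex $p\mapsto\RG(V^{p+1},\cF)$.

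For an open set $U$ in place of $V$, this is cohomological descent along the smooth covering $U\to\pi(U)$. As $U$ runs over the neighborhoods of $V$, the open sets $U^m$ have intersection $V^m$. The open sets $\pi(U)$ have intersection $\pi(V)$: if $x\notin\pi(V)$, take for $U$ the complement of $\pi^{-1}(\overline{\{x\}})$. Now pass to the colimit, using~\eqref{ca}.
\end{enumerate}
\end{para}

\begin{para}\label{setup}
Fix a countable field $F$ and an integer $r\geq 1$. Let $\mathbb{B}\subseteq\mathbb{A}^r_F\times\mathbb{P}^{r-1}_F$ be the blowup of the origin, with affine coordinates $z=(z_1,\ldots,z_r)$ and homogeneous coordinates $u_1,\ldots,u_r$. Let $X$ be an $F$-scheme with a morphism to $\mathbb{B}$, and write $X_K$ for its base change to a field $K\supseteq F$. In any scheme over $\mathbb{B}$, the preimage of the exceptional divisor is denoted $E$. It is locally defined by one function that divides every $z_l$. For $b\in K^r$ set
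$$h_b=\textstyle\sum_l b_lz_l\qquad\text{and}\qquad \Pi_b=\{\sum_l b_lu_l=0\}\subseteq X_K.$$
The function $h_b$ is zero on the closed subscheme $\Pi_b$.

A \emph{stable family} $W$ in $X$ assigns a pro-open set $W_K\subseteq X_K$ to each field $K\supseteq F$, subject to two conditions. For every $F$-homomorphism $K\to K'$, with induced map $\rho\colon X_{K'}\to X_K$, we require:
\begin{enumerate}[\quad\rm(S1)]
\item $\rho(W_{K'})\subseteq W_K$;
\item for each $w\in W_K$, the generic points of $\rho^{-1}(w)$ lie in $W_{K'}$.
\end{enumerate}
Hence $\rho(W_{K'})=W_K$, and $W_{K'}=\rho^{-1}(W_K)$ when $K'$ is algebraic over $K$. If $K$ is a directed union of subfields $K_\alpha\supseteq F$, then every open neighborhood of $W_K$ is the preimage of an open neighborhood of some $W_{K_\alpha}$. Flat base change therefore gives
\begin{equation}\label{continuity}\tag{$*$}
\colim_\alpha\RG(W_{K_\alpha},\cF)\simeq\RG(W_K,\cF)
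\end{equation}
for each coherent complex $\cF$ on $X$.

Let $\beta=(\beta_1,\ldots,\beta_r)$ be indeterminates, and define $Y\subseteq X\times\mathbb{A}^r$ by the equation $\sum_l\beta_lu_l=0$. The projection $\pi\colon Y\to X$ is a vector bundle. The generic fiber of $Y_K\to\mathbb{A}^r_K$ is $\Pi_\beta\subseteq X_{K(\beta)}$, so we may regard
$$V_K=W_{K(\beta)}\cap\Pi_\beta$$
as a pro-open subset of $Y_K$. By (S1) one has $\pi(V_K)\subseteq W_K$. A point $w\in W_K$ is \emph{movable} if it lies in $\pi(V_K)$; equivalently, the generic point of $\pi^{-1}(w)$ lies in $V_K$. Otherwise $w$ is \emph{rigid}.

We say that $(X,\cF,W)$ has \emph{level $n$} if, for every $K$, each rigid point $w\in W_K$ satisfies one of the following conditions:
\begin{enumerate}[\quad\rm(L1)]
\item $\delta(w)\geq n$;
\item $\delta(w)=n-1$, the point $w$ is not in $E$, and $w$ specializes to a point of $E\cap W_K$.
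\end{enumerate}
A triple of level $n+1$ also has level $n$.
\end{para}

\begin{lem}\label{inherit}
For each $m\geq 1$, the sets $V_K^m$ form a stable family $V^m$ in $Y^m$. If $(X,\cF,W)$ has level $n+1$, then $(Y^m,\cF,V^m)$ has level $n$.
\end{lem}

\begin{proof}
Condition (S1) is immediate. For $y\in V_K$, the generic points of the fiber $\spec(\kappa(y)\otimes_KK')$ lie over the generic point of $\mathbb{A}^r_{K'}$, by flatness. They are therefore generic points of the fiber of $X_{K'(\beta)}\to X_{K(\beta)}$ over $y$, and (S2) for $V$ follows. For $y\in V^m_K$ with projections $y_j$, the maps $\spec(\kappa(y)\otimes_KK')\to\spec(\kappa(y_j)\otimes_KK')$ are flat, so they send generic points to generic points. This gives (S2) for $V^m$.

We check the level first for $m=1$, writing $\beta'$ for a second set of indeterminates. Let $y\in V_K$ be rigid for $V$. Then $y$ is also rigid as a point of $W_{K(\beta)}$. Indeed, a point of $W_{K(\beta,\beta')}\cap\Pi_{\beta'}$ over $y$ would lie on $\Pi_\beta$, and hence in $V_{K(\beta')}\cap\Pi_{\beta'}$. Locally, $\Pi_\beta$ is defined by a monic linear polynomial in one of the $\beta_l$, which is a nonzerodivisor on the terms of $\cF$. So the depth at $y$ on $Y_K$ is one less than the depth at $y$ on $X_{K(\beta)}$. Finally, every specialization of $y$ in $W_{K(\beta)}$ lies in $V_K$. Hence $(Y,\cF,V)$ has level $n$.

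Now let $y\in V^m_K$ be rigid, with projections $y_1,\ldots,y_m$. Consider the bundles defined by $\sum_l\beta'_lu_l=0$ over $Y^m$ and over $Y$. The generic point of the fiber over $y$ projects to the generic point of the fiber over each $y_j$. If every $y_j$ were movable, then $y$ would be movable. So we may assume that $y_1$ is rigid.

As $\pr_1\colon Y^m\to Y$ is a vector bundle, $\delta(y)$ is the sum of $\delta(y_1)$ and the codimension of $y$ in its fiber. Suppose that $\delta(y)<n$. Then $y_1$ satisfies (L2), one has $\delta(y)=n-1$ and $y\notin E$, and $y$ is the generic point of $\pr_1^{-1}(y_1)$. Choose a specialization $y_1'\in E\cap V_K$ of $y_1$, and let $y'$ be the generic point of $\pr_1^{-1}(y_1')$. Then $y'\in E$ is a specialization of $y$. For $j>1$, the point $\pr_j(y')$ is the generic point of $\pi^{-1}(\pi(y_1'))$. It is a generization of $y_1'$, so it lies in $V_K$. Thus $y'\in V^m_K$, and $y$ satisfies (L2).
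\end{proof}

\begin{lem}\label{rigid}
Assume that $(X,\cF,W)$ has level $n+1$, and form an exact triangle
$$T\to\RG(W_K,\cF)\to\RG(\pi(V_K),\cF)\to.$$
Then $\inf T\geq n$, and $\bigcap_{j}h_b^j\HH^n(T)=0$ for each $b\in K^r$.
\end{lem}

\begin{proof}
By~\ref{cohom}\eqref{cb}, we may take $T$ to be the subquotient of $\Gamma(X_K,\cJ)$ formed by the summands $I(w)$ with $w$ rigid. Then $T^i=0$ for $i<n$, and $T^n$ involves only points satisfying (L2).

Suppose that $0\neq s\in\bigcap_jh_b^j\HH^n(T)$. Choose $w$ at which $s$ has a nonzero component, and a specialization $w'\in E\cap W_K$ of $w$. Set $B=\cO_{w'}$, and let $Z$ be the set of rigid points in $\spec B$; it is closed under specialization in $\spec B$. Keeping only the summands indexed by $Z$ gives a morphism $T\to T'=\Gamma_Z(\cJ_{w'})$, and the image $s'\in\HH^n(T')$ of $s$ is nonzero.

Let $\varepsilon\in B$ be a local equation for $E$. It is a nonunit that divides $h_b$. It acts injectively on $\HH^n(T')$, since no point occurring in $T^n$ lies in $E$. Let $\fb$ be the annihilator of $s'$ in $B$. As $V(\fb)\subseteq Z$ and $T'$ is zero below degree $n$, the module
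$$G=(0:_{\HH^n(T')}\fb)\cong\ext^n_B(B/\fb,\cF_{w'})$$
is finitely generated. For each $j$ we can write $s'=\varepsilon^js_j$, and the injectivity of $\varepsilon$ forces $s_j\in G$. Thus $s'\in\bigcap_j\varepsilon^jG=0$ by Krull's intersection theorem, a contradiction.
\end{proof}

\begin{thm}\label{hartogs}
Let $n\geq 1$, and let $F\subseteq k_1\subseteq\cdots\subseteq k_n$ be fields such that $k_i$ has transcendence degree $\aleph_{i-1}$ over $F$. Let $S_n\subseteq k_n[z]$ be the multiplicative set generated by the $h_b$ such that the entries of $b\in k_n^r$ are algebraically independent over $F$. Set $L_n=S_n^{-1}k_n[z]$. If $(X,\cF,W)$ has level $n$, then for every field $K\supseteq k_n$ one has
$$\inf\rhom_{k_n[z]}(L_n,\RG(W_K,\cF))\geq n.$$
\end{thm}

\begin{proof}
Write $N_K=\RG(W_K,\cF)$. We use induction on $n$, for all triples and all $K$ at once.

Let $n=1$. It suffices to show that an element $s\in\HH^0(N_K)$ that is divisible by every element of $S_1$ is zero. Otherwise, by~\ref{cohom}\eqref{cb}, its germ is nonzero at some $w\in W_K$ with $\delta(w)=0$. We claim that some generator $h_b$ of $S_1$ vanishes at a specialization $w'\in W_K$ of $w$.

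If $w$ is rigid, then (L2) provides $w'\in E$, where every $h_b$ vanishes. If $w$ is movable, choose a subfield $K_1\subseteq K$, finitely generated over $F$, such that $\overline{\{w\}}$ is the preimage of the closure of the image $w_1\in X_{K_1}$ of $w$. By (S1), the point $w_1$ is movable. Choose $b\in k_1^r$ algebraically independent over $K_1$. Then some point of $W_{K_1(b)}\cap\Pi_b$ lies over $w_1$, and by (S2) it lifts to the required $w'\in W_K$.

This proves the claim. Krull's intersection theorem, applied to $\HH^0(\cF_{w'})$, now shows that the germ of $s$ at $w'$ is zero. So is its germ at $w$, a contradiction.

Assume the theorem for $n$, and let $(X,\cF,W)$ have level $n+1$. Write $\Phi=\rhom_{k_n[z]}(L_n,-)$ and $\Phi^i=\HH^i\Phi$.

\smallskip
\emph{Step 1. For every field $K\supseteq k_n$, the map $\Phi^n(N_K)\to\Phi^n(\RG(V_K,\cF))$ is injective.}
The map factors through $\Phi^n(\RG(\pi(V_K),\cF))$. With $T$ as in Lemma~\ref{rigid}, one has $\Phi^n(T)=\Hom(L_n,\HH^n(T))=0$, since some $h_b$ is invertible in $L_n$. So the first factor is injective. From~\ref{cohom}\eqref{cc} we get a first-quadrant spectral sequence
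$$E_1^{p,q}=\Phi^q(\RG(V_K^{p+1},\cF))\Longrightarrow\Phi^{p+q}(\RG(\pi(V_K),\cF)).$$
By Lemma~\ref{inherit} and the induction hypothesis, $E_1^{p,q}=0$ for $q<n$. Hence the edge map to $E_1^{0,n}$ is injective, and this map is the second factor.

\smallskip
\emph{Step 2. Conclusion.}
Let $K\supseteq k_{n+1}$. One has $\Phi(N_K)\simeq\rhom_{k_{n+1}[z]}(S_n^{-1}k_{n+1}[z],N_K)$, and $\inf\Phi(N_K)\geq n$ by induction. By~\ref{facts}\eqref{fd}, it remains to show that $\Hom_{k_{n+1}[z]}(L_{n+1},\Phi^n(N_K))=0$. So let $c\in\Phi^n(N_K)$ be divisible by every element of $S_{n+1}$; we prove that $c=0$.

Consider the fields between $k_n$ and $K$ that have cardinality $\aleph_{n-1}$. Their union is $K$, and any $\aleph_{n-1}$ of them lie in a common one. The module $L_n$ has a resolution by free $k_n[z]$-modules of rank at most $\aleph_{n-1}$, so $\Phi$ commutes with the colimit~\eqref{continuity} over these fields. Thus $c$ comes from $\Phi^n(N_{K_1})$ for one such field $K_1$.

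Since $k_{n+1}$ has transcendence degree $\aleph_n$ over $F$, we can choose $b\in k_{n+1}^r$ algebraically independent over $K_1$. Extending $b$ to a transcendence basis gives a field $K_0$ with $K_1\subseteq K_0\subseteq K$, such that $b$ is algebraically independent over $K_0$ and $K$ is algebraic over $K_0(b)$. Let $c_0\in\Phi^n(N_{K_0})$ map to $c$. The embedding $K_0(\beta)\to K$ given by $\beta\mapsto b$ identifies $\Pi_b$ with $Y_{K_0}\times_{\mathbb{A}^r}\spec K$, and it yields a commutative square
$$\xymatrix{
N_{K_0}\ar[r]\ar[d]&\RG(V_{K_0},\cF)\ar[d]^{\iota}\\
N_K\ar[r]&\RG(W_K\cap\Pi_b,\cF).}$$
The bottom map is $K[z]$-linear, and its target is annihilated by $h_b$. Since $c$ is divisible by $h_b$, the image of $c$ in $\Phi^n(\RG(W_K\cap\Pi_b,\cF))$ is zero.

As $K$ is algebraic over $K_0(b)$, the set $W_K\cap\Pi_b$ is the full preimage of $V_{K_0}$. By~\ref{cohom}\eqref{ca} and flat base change, the target of $\iota$ is $\RG(V_{K_0},\cF)\otimes_{K_0(\beta)}K$. So $\iota$ is a split monomorphism in the derived category of $k_n[z]$. It follows that $c_0$ maps to zero in $\Phi^n(\RG(V_{K_0},\cF))$. Step 1 gives $c_0=0$, and hence $c=0$.
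\end{proof}

\begin{prop}\label{semilocal}
Let $n\geq 1$, and let $k$ be an uncountable field with $|k|\geq\aleph_{n-1}$. Let $A$ be the semilocalization of a finitely generated $k$-algebra at finitely many maximal ideals, and let $g_1,\ldots,g_r$ generate its Jacobson radical. Let $L$ be an $A$-module on which $\sum_lb_lg_l$ acts bijectively for all $b$ in a nonempty Zariski open subset of $k^r$. If $N$ is a finite $A$-complex with $\inf N\geq 0$ and with depth at least $n$ at every maximal ideal, then
$$\inf\rhom_A(L,N)\geq n.$$
\end{prop}

\begin{proof}
By~\ref{facts}\eqref{fe}, a prime $\fp$ in the support of $\omega^j(N)$ satisfies $j\geq\dim A/\fp$ and $j\geq n$. Taking prime filtrations of the modules $\omega^j(N)$, we may assume that $N=D_{A/\fp}[-j]$ for such a pair $(\fp,j)$. The functor $\rhom_A(L,-)$ kills every finite complex supported at the maximal ideals, since some $\sum_lb_lg_l$ acts bijectively on $L$ and nilpotently on the cohomology. So we may also assume that $\fp$ is not maximal.

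Choose a finitely generated $k$-subalgebra $B\subseteq A/\fp$, containing the images of the $g_l$, such that $V(g_1,\ldots,g_r)\subseteq\spec B$ is finite and $A/\fp$ is the semilocalization of $B$ at this set. Choose a finitely generated subfield $F\subseteq k$ over which $B$ and the $g_l$ are defined. Enlarge $F$ to contain the coefficients of a nonzero polynomial vanishing on the complement of the given open subset of $k^r$.

Let $X$ be the blowup of the $F$-form of $\spec B$ along $(g_1,\ldots,g_r)$, mapped to $\mathbb{B}$ by $z_l\mapsto g_l$. Then $E$ is finite over $\mathbb{P}^{r-1}$. Let $W_K$ be the set of points of $X_K$ whose closure meets $E$. This is a stable family; for (S2), note that each irreducible component of a base change of $\overline{\{w\}}$ maps onto $\overline{\{w\}}$. Let $D_X$ be the dualizing complex of $X$ over $F$. Since $j\geq\dim X$, we can represent $D_X[-j]$ by a coherent complex $\cF$, and $\delta(w)=j-\dim\overline{\{w\}}$ for all $w\in X_K$.

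Let $w\in W_K$. If $\overline{\{w\}}\cap E$ has positive dimension, then its base change to $K(\beta)$ meets $\Pi_\beta$. In that case a specialization of $w$ is movable, and hence so is $w$. Therefore, if $w$ is rigid, the set $\overline{\{w\}}\cap E$ is finite and nonempty. As $E$ is locally principal, either $w$ is a closed point or $\overline{\{w\}}$ is a curve not contained in $E$. Since $j\geq n$, the triple $(X,\cF,W)$ has level $n$.

The blowup is proper, so $W_k$ is the preimage of $\spec A/\fp$ in $X_k$. The trace map $\RG(W_k,\cF)\to N$ has a finite cone supported at the maximal ideals. So it suffices to bound $\inf\rhom_A(L,\RG(W_k,\cF))$. The hypothesis on $|k|$ provides subfields $k_1\subseteq\cdots\subseteq k_n$ of $k$ as in Theorem~\ref{hartogs}. By the choice of $F$, the module $L$ is a module over $S_n^{-1}A=A\otimes_{k_n[z]}L_n$. The result now follows from Theorem~\ref{hartogs} and~\ref{facts}\eqref{fd}.
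\end{proof}

The next result is Gruson's conjecture as stated in~\cite{Th}. It is not used in the sequel.

\begin{cor}\label{gruson}
Let $k$ be a field and $d\geq 1$. Let $Q$ be the fraction field of $P=k[x_1,\ldots,x_d]$. Then $\ext^i_P(Q,P)\neq 0$ if and only if $i=\min\{d,t(P)+1\}$.
\end{cor}

\begin{proof}
Set $n=\min\{d,t(P)+1\}$. Vanishing for $i>n$ follows from~\ref{facts}\eqref{fc} and the fact that $P$ has global dimension $d$. Vanishing for $i<n$ is clear if $n=1$. Otherwise $k$ is uncountable and $|k|\geq\aleph_{n-1}$. Let $F$ be the prime field, and map $X=\mathbb{A}^d_F$ to $\mathbb{B}$ by $z=(1,x_1,\ldots,x_d)$. Take $W_K=X_K$ and $\cF=\cO_X$. A generic affine hyperplane meets every subvariety of positive dimension, so the rigid points are closed and have depth $d$. Theorem~\ref{hartogs} and~\ref{facts}\eqref{fd} give the vanishing for $i<n$. Finally, Nakamura~\cite{Na} proved that $P$ has full cosupport; at the zero ideal this says that $\rhom_P(Q,P)\not\simeq 0$.
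\end{proof}

\section{\'Etale neighborhoods}\label{sec3}

Proposition~\ref{semilocal} does not apply to $\Rh$ directly, because nonunits of $R$ remain nonunits in $\Rh$. However, a finite \'etale cover of $R$ has additional maximal ideals, and generic elements of those ideals do become units in $\Rh$. We use many such covers at once. The passage to the limit needs a computation of the kind found in~\cite{Mi}; see~\cite{Je} for derived limits.

\begin{lem}\label{limits}
Let $n\geq 1$, and let $\Omega$ be a set with $|\Omega|\geq\aleph_{n-1}$. Suppose that an abelian group $G^\sigma$ is given for each finite subset $\sigma\subseteq\Omega$. For finite $\lambda\subseteq\Omega$ set $G_\lambda=\bigoplus_{\sigma\supseteq\lambda}G^\sigma$, and use the inclusions as transition maps. Then $\lim^q_\lambda G_\lambda=0$ for $q<n$.
\end{lem}

\begin{proof}
For $n=1$ the limit is $\bigcap_\lambda G_\lambda$, which is zero because $\Omega$ is infinite. For $n\geq 2$, choose $U\subseteq\Omega$ of cardinality $\aleph_{n-2}$. Write $\lambda=\nu\cup\mu$ with $\nu\subseteq U$ and $\mu\subseteq\Omega\smallsetminus U$, so that $\Rlim_\lambda=\Rlim_\mu\Rlim_\nu$. For fixed $\mu$, the system $\nu\mapsto G_{\nu\cup\mu}$ has the form in the statement, with $U$ in place of $\Omega$. By induction, its derived limits vanish in degrees below $n-1$. It remains to show that $\lim_\mu H_\mu=0$, where $H_\mu=\lim^{n-1}_\nu G_{\nu\cup\mu}$.

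The system $\nu\mapsto G_{\nu\cup\mu}$ is a direct summand of $\nu\mapsto G_\nu$, so $H_\mu\subseteq H_\emptyset$ and $\lim_\mu H_\mu=\bigcap_\mu H_\mu$. An element $c$ of this intersection is represented by a cocycle in $\prod_{\nu_0\subseteq\cdots\subseteq\nu_{n-1}}G_{\nu_0}$, which involves at most $\aleph_{n-2}$ of the indices $\sigma$. Choose $b\in\Omega\smallsetminus U$ belonging to none of them. The projection $H_\emptyset\to H_{\{b\}}$ kills $c$ and is the identity on $H_{\{b\}}$. Hence $c=0$.
\end{proof}

\begin{thm}\label{lower}
Assume that $(R,\m)$ is local and essentially of finite type over a field $k$. If $N$ is a finite $R$-complex with $\inf N\geq 0$, then
$$\inf\rhom_R(\Rh,N)\geq\min\{\depth_{\fa}N,\ t(R)+1\}.$$
\end{thm}

\begin{proof}
Let $n\geq 1$ be an integer not exceeding the right side. We show that the left side is at least $n$. If $n=1$, then~\ref{facts}\eqref{fa} and Corollary~\ref{torsion} give $\ext^0_R(\Rh,N)\cong\Gamma_{\fa}(\HH^0(N))=0$.

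So let $n\geq 2$. Adjoin to $k$ lifts of a transcendence basis of $R/\m$. We may then assume that $R$ is the localization of a finitely generated $k$-algebra at a maximal ideal. Since $t(R)\geq n-1\geq 1$, the field $k$ is uncountable and $|k|=|R|\geq\aleph_{n-1}$.

\smallskip
\emph{Step 1. The covers.}
Let $a_1,\ldots,a_s$ generate $\fa$, and let $\ell$ be a prime number invertible in $k$. For a finite subset $\lambda\subseteq k$ set
$$A_\lambda=R[\,y_{b,l}\mid b\in\lambda,\ 1\leq l\leq s\,]/(y_{b,l}^{\ell}-1-ba_l).$$
This is a finite \'etale $R$-algebra. Let $R_\lambda$ be its localization at the maximal ideal $\m_\lambda$ generated by $\m$ and the elements $y_{b,l}-1$. Hensel's lemma gives compatible maps $R_\lambda\to\Rh$, so $\Rh$ is a module over $R_\infty=\colim_\lambda R_\lambda$. By~\ref{facts}\eqref{fd}, it suffices to prove that $\inf\rhom_R(R_\infty,N)\geq n$.

Let $Z_\lambda$ be the set of primes $\fp$ of $R$ such that, for all $b\in\lambda$ and all $l$, the element $1+ba_l$ has an $\ell$th root in $R/\fp$ congruent to $1$ modulo $\m$. This set is closed under specialization, and $Z_\lambda=\bigcap_{b\in\lambda}Z_{\{b\}}$. Lemma~\ref{roots}(a) shows:
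\begin{enumerate}[\quad\rm(1)]
\item If $\fp\not\supseteq\fa$, then $\sigma(\fp)=\{b\in k\mid\fp\in Z_{\{b\}}\}$ is finite.
\end{enumerate}
For $\fp\in Z_\lambda$, the roots define a section of the \'etale $R/\fp$-algebra $A_\lambda/\fp A_\lambda$. This section splits off a direct factor $R/\fp$, which is $R_\lambda/\fp R_\lambda$. Flatness and a prime filtration then give:
\begin{enumerate}[\quad\rm(1)]\setcounter{enumi}{1}
\item If $V(\fb)\subseteq Z_\lambda$, then $R/\fb\to R_\lambda/\fb R_\lambda$ is bijective.
\end{enumerate}
We also need the following description of $Z_\lambda$.
\begin{enumerate}[\quad\rm(1)]\setcounter{enumi}{2}
\item A prime $\fq\subseteq\m_\lambda$ of $A_\lambda$ lies in no other maximal ideal if and only if $\fq\cap R\in Z_\lambda$.
\end{enumerate}
If $\fq\cap R\in Z_\lambda$, this follows from the direct factor just described. Conversely, suppose that $A_\lambda/\fq$ is local. Its reduction modulo $\m$ is a local quotient of the product of fields $A_\lambda/\m A_\lambda$, so it equals $A_\lambda/\m_\lambda=R/\m$. By Nakayama's lemma $R\to A_\lambda/\fq$ is surjective, and the images of the $y_{b,l}$ are the required roots.

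\smallskip
\emph{Step 2. One cover.}
Let $J$ be a minimal injective resolution of $N$, and set $J_\lambda=\Hom_R(R_\lambda,J)$. Write $\Gamma_\lambda$ for the functor of elements with support in $Z_\lambda$. By (2), evaluation at $1$ is an isomorphism $\Gamma_\lambda J_\lambda\to\Gamma_\lambda J$. So we have exact sequences
\begin{equation}\label{ses}\tag{$**$}
0\to\Gamma_\lambda J\to J_\lambda\to Q_\lambda\to 0,\qquad\text{where } Q_\lambda=J_\lambda/\Gamma_\lambda J_\lambda.
\end{equation}
They form an inverse system, and the transition maps on the left are the inclusions. We claim that $\inf Q_\lambda\geq n$.

Let $A$ be the semilocalization of $A_\lambda$ at the maximal ideals other than $\m_\lambda$, with $A=0$ if there are none. The complex $J'=\Hom_R(A_\lambda,J)$ consists of injective $A_\lambda$-modules. The map $J'\to J''=A\otimes_{A_\lambda}J'$ is a split surjection in each degree. Its kernel $J'_0$ consists of sums of injective hulls of the modules $A_\lambda/\fq$, with $\fq$ as in (3). In particular, $J'_0$ is a complex of $R_\lambda$-modules supported in $Z_\lambda$. Applying $\Hom_{A_\lambda}(R_\lambda,-)$ gives an exact sequence
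$$0\to J'_0\to J_\lambda\to\Hom_{A_\lambda}(R_\lambda,J'')\to 0.$$
If $V(\fb)\subseteq Z_\lambda$, then $A\otimes_{A_\lambda}R_\lambda/\fb R_\lambda=0$ by (3). So $\Gamma_\lambda$ vanishes on the right-hand term, and $J'_0=\Gamma_\lambda J_\lambda$. Therefore
$$Q_\lambda\cong\Hom_A(L,J''),\qquad\text{where } L=A\otimes_{A_\lambda}R_\lambda.$$

If $A=0$, the claim is clear. Otherwise $J''$ is a finite complex of injective $A$-modules in nonnegative degrees. Since $A_\lambda$ is \'etale over $R$, the depth of $J''$ at each maximal ideal is $\depth_{\m}N\geq\depth_{\fa}N\geq n$. Let $g_1,\ldots,g_r\in A_\lambda$ generate the intersection of the maximal ideals other than $\m_\lambda$. They generate the Jacobson radical of $A$, and they do not all lie in $\m_\lambda$. Thus $\sum_lb_lg_l$ is a unit of $R_\lambda$ for all $b$ outside a proper linear subspace of $k^r$. Proposition~\ref{semilocal} now proves the claim.

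\smallskip
\emph{Step 3. The limit.}
Apply $\Rlim_\lambda$ to~\eqref{ses}. Step 2 gives $\inf\Rlim_\lambda Q_\lambda\geq n$. For $i<n$, no prime containing $\fa$ occurs in $J^i$, because $\depth_{\fa}N\geq n$. Group the indecomposable summands of $J^i$ according to the finite set $\sigma(\fp)$ in (1). Since $\fp\in Z_\lambda$ if and only if $\lambda\subseteq\sigma(\fp)$, the system $\lambda\mapsto\Gamma_\lambda J^i$ has the form in Lemma~\ref{limits}, with $\Omega=k$. Hence $\lim^q_\lambda\Gamma_\lambda J^i=0$ whenever $i<n$ and $q<n$, and so $\inf\Rlim_\lambda\Gamma_\lambda J\geq n$.

It follows that $\inf\Rlim_\lambda J_\lambda\geq n$. As $J$ consists of injective modules, one has $\Rlim_\lambda J_\lambda\simeq\Hom_R(R_\infty,J)$. This completes the proof.
\end{proof}

\section{The degrees that detect completeness}\label{sec4}

\begin{para}\label{proofA}
\emph{Proof of Theorem~\ref{thmA}.}
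The implication (i)$\implies$(ii) is in~\ref{facts}\eqref{fa}, and (ii)$\implies$(iii) is clear. Assume that $M$ is not complete, and set $\overline M=M/\C_M\neq 0$. By Nakayama's lemma $\fa\overline M\neq\overline M$. So $\depth_{\fa}\overline M$ is finite, and it is bounded by $\dim M$ and by the number of generators of any ideal with the same radical as $\fa$.

Set $i=\inf\rhom_R(\Rh,\overline M)$. Proposition~\ref{upper}, with $\fb=\fa$, shows that $1\leq i\leq\depth_{\fa}\overline M$ and that $\ext^i_R(\Rh,M)\neq 0$. Since $\Rh$ is flat, \ref{facts}\eqref{fc} gives $i\leq t(R)+1$. Thus $1\leq i\leq e(M)$, and (iii) fails. \qed
\end{para}

\begin{para}\label{proofB}
\emph{Proof of Theorem~\ref{thmB}.}
The equality $\C_M=\Gamma_{\fa}(M)$ is Corollary~\ref{torsion}. Theorem~\ref{lower}, applied to $M/\C_M$, and Proposition~\ref{upper} show that $\ext^i_R(\Rh,M)=0$ for $1\leq i<e(M)$. By Theorem~\ref{thmA}, the Ext module in degree $e(M)$ is then nonzero. \qed
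\end{para}

\begin{para}\label{proofC}
\emph{Proof of Theorem~\ref{thmC}.}
Write $t=t(R)$. After enlarging the ground field as in the proof of Theorem~\ref{lower}, we may use~\ref{facts}\eqref{fe}. Represent $D_R$ by a bounded complex of injective modules in degrees $\leq 0$. For a finitely generated module $G$ set
$$\Theta(G)=\rhom_R(\Rh,\rhom_R(G,D_R))\simeq\Hom_R(\Rh\otimes_RG,D_R).$$
This complex has no cohomology in positive degrees. If $\dim G\leq j$, then $\rhom_R(G,D_R)[-j]$ has infimum at least $0$ and depth at least $j$. So Theorem~\ref{lower} gives
\begin{equation}\label{range}\tag{$\dagger$}
\HH^p(\Theta(G))\neq 0\quad\Longrightarrow\quad\min\{0,\,t+1-j\}\leq p\leq 0.
\end{equation}
In particular, $\theta=\HH^0\Theta$ is an exact contravariant functor on finitely generated modules of dimension at most $t+1$. Since $\theta(R/\m)\cong R/\m$, and every nonzero such module maps onto $R/\m$, the functor $\theta$ sends nonzero modules to nonzero modules.

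Biduality gives a spectral sequence
$$E_2^{p,j}=\HH^p(\Theta(\omega^j(M)))\Longrightarrow\ext^{p+j}_R(\Rh,M),$$
whose $r$th differential has bidegree $(r,1-r)$. Here $\dim\omega^j(M)\leq j$. By~\eqref{range}, nonzero terms have $p\leq 0$, and those with $p<0$ have total degree at least $t+1$. Therefore $E_2^{0,j}=E_\infty^{0,j}$ for $j\leq t+1$, and
$$\ext^j_R(\Rh,M)\cong\theta(\omega^j(M))\qquad\text{for } j\leq t.$$
So for $j\leq t$, the module $\ext^j_R(\Rh,M)$ is nonzero if and only if $\HH^j_{\m}(M)$ is nonzero. This finishes the proof when $t=\infty$.

Let $t$ be finite. By~\ref{facts}\eqref{fc}, the Ext modules vanish in degrees above $t+1$. It remains to show that $\ext^{t+1}_R(\Rh,M)\neq 0$ if and only if $\dim M\geq t+1$. If $\dim M\leq t$, then all terms of total degree $t+1$ are zero. Otherwise choose $\fp\in\supp M$ with $\dim R/\fp=t+1$. The module $M'=M/\fp M$ has dimension $t+1$, so $\ext^{t+1}_R(\Rh,M')$ has the nonzero subquotient $\theta(\omega^{t+1}(M'))$. The functor $\ext^{t+1}_R(\Rh,-)$ is right exact, and hence $\ext^{t+1}_R(\Rh,M)\neq 0$. \qed
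\end{para}

Over the rings in Theorem~\ref{thmC}, one well-chosen Ext module detects completeness.

\begin{cor}\label{single}
Assume that $(R,\m)$ is local and essentially of finite type over a field, and that $\fa=\m$. A nonzero finitely generated module $M$ has $\ext^i_R(\Rh,M)\neq 0$ for $i=\min\{\dim M,t(R)+1\}$. Moreover,
$$\pd_R\Rh=\min\{\dim R,\ t(R)+1\}.$$
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thmC} and the nonvanishing of $\HH^{\dim M}_{\m}(M)$. Taking $M=R$ gives the lower bound on $\pd_R\Rh$. The upper bound follows from~\ref{facts}\eqref{fc} and the theorem of Raynaud--Gruson~\cite{RG} and Jensen that flat $R$-modules have projective dimension at most $\dim R$.
\end{proof}

The first example shows that, if only the dimension is known, no degree can be omitted from the criterion of~\cite{FS}.

\begin{ex}\label{poly}
Let $R=k[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$, and let $\fa$ be its maximal ideal $\m$. If $1\leq e\leq d$ and $|k|=\aleph_{e-1}$, then $\ext^i_R(\Rh,R)\neq 0$ exactly when $i=e$. If $k=\mathbb{C}$ and $d=3$, then $\ext^2_R(\Rh,R)\neq 0$ if and only if the continuum hypothesis holds.
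\end{ex}

In the longer range $1\leq i\leq\dim M$, vanishing can be weakened to finite generation~\cite{FSW}. This is not possible in Theorem~\ref{thmA}(iii).

\begin{ex}
In Example~\ref{poly}, take $d\geq 2$ and $k$ uncountable. Then $\ext^i_R(\Rh,R)=0$ for $i=0,1$. The sequence $0\to\m\to R\to k\to 0$ gives $\ext^1_R(\Rh,\m)\cong k$. Here $e(\m)=1$, and $\m$ is not complete.
\end{ex}

Finally, Theorem~\ref{thmB} does not extend to all local rings.

\begin{ex}
Let $R=k[x]_{(x)}[[y]]$ and $\fa=(x,y)$. This is a noncomplete domain, so $\C_R=0$. It is uncountable and has depth $2$, so $e(R)=2$. However, $R/(x)\cong k[[y]]$ is complete. Proposition~\ref{upper}, with $\fb=(x)$, gives $\ext^1_R(\Rh,R)\neq 0$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AS}
B.~J. Anderson and S.~Sather-Wagstaff, \emph{NAK for Ext and ascent of module structures}, arXiv:1201.3039.

\bibitem{AM}
M.~Asgharzadeh and E.~Mahdavi, \emph{Homology with the theme of Matlis}, arXiv:2212.10332.

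\bibitem{BF}
R.-O. Buchweitz and H.~Flenner, \emph{Power series rings and projectivity}, Manuscripta Math. \textbf{119} (2006), 107--114.

\bibitem{FI}
H.-B. Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), 119--137.

\bibitem{FS}
A.~J. Frankild and S.~Sather-Wagstaff, \emph{Detecting completeness from Ext-vanishing}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2303--2312.

\bibitem{FSW}
A.~J. Frankild, S.~Sather-Wagstaff, and R.~Wiegand, \emph{Ascent of module structures, vanishing of Ext, and extended modules}, Michigan Math. J. \textbf{57} (2008), 321--337.

\bibitem{Gr}
L.~Gruson, \emph{Dimension homologique des modules plats sur un anneau commutatif noeth\'erien}, Symposia Mathematica XI, Academic Press, 1973, 243--254.

\bibitem{GJ}
L.~Gruson and C.~U. Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math. \textbf{867}, Springer, 1981, 234--294.

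\bibitem{Ha}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem{Je}
C.~U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. \textbf{254}, Springer, 1972.

\bibitem{Mi}
B.~Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.

\bibitem{Na}
T.~Nakamura, \emph{Cosupports and minimal pure-injective resolutions of affine rings}, arXiv:1801.04476.

\bibitem{Os}
B.~L. Osofsky, \emph{Homological dimension and the continuum hypothesis}, Trans. Amer. Math. Soc. \textbf{132} (1968), 217--230.

\bibitem{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Sc}
P.~Schenzel, \emph{A criterion for $I$-adic completeness}, arXiv:1312.3908.

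\bibitem{Th}
A.~Thorup, \emph{Completeness of the ring of polynomials}, arXiv:1312.5509.

\end{thebibliography}

\end{document}
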